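\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\dd{\mathsf{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Semiparametric mixtures of symmetric distributions:\\
optimal rates and efficiency on the whole parameter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two copies of an unknown symmetric distribution, centred at $\alpha$ and $\beta$, are mixed with
weights $p<1/2$ and $1-p$. Butucea and Vandekerkhove gave an asymptotically normal estimator of
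$(p,\alpha,\beta)$ when this parameter lies in a known compact set and the mixed distribution has a
Sobolev density. We remove both restrictions and obtain optimal results. We determine the local
minimax rate of each coordinate at every parameter value, in finite samples and up to constant
factors. We construct an estimator which is asymptotically normal as soon as
$\sqrt n\,p(1-2p)\min(1,|\alpha-\beta|)^5\to\infty$, and show that no method recovers the parameter
below this threshold. The estimator attains the exact local asymptotic minimax risk at every
symmetric distribution, also at the degenerate points $p=0$, $p=1/2$ and $\alpha=\beta$. No density
and no moment is required. For $k$ merging components in generic position, the local resolution limit
is $n^{-1/(8k-6)}$.
\end{abstract}

\noindent{\bf AMS subject classifications.} Primary 62G05, 62G20; secondary 62C20.\\
\noindent{\bf Key words and phrases.} Asymptotic normality, Fourier transform, minimax rate, odd
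cumulants, semiparametric efficiency, two-component mixture, weak identification.

\section{Introduction}

A location mixture with $k$ components has distribution function
\begin{equation}\label{mix}
G(x)=\sum_{j=1}^k\lambda_jF(x-\mu_j),\qquad\mbox{that is,}\qquad G=\Lambda*F,
\end{equation}
where the mixing law $\Lambda$ gives mass $\lambda_j$ to $\mu_j$. Bordes, Mottelet \&
Vandekerkhove (2006) and Hunter, Wang \& Hettmansperger (2007, henceforth HWH) studied this model
when $F$ is only known to be symmetric about $0$. For $k=2$, with weights $p,1-p$ and centres
$\alpha,\beta$, they proved that $\theta=(p,\alpha,\beta)$ is identifiable on
$$
\Theta=\{(p,\alpha,\beta):\ 0<p<1/2,\ \alpha\ne\beta\}.
$$

Several estimators of a fixed $\theta$ are available. HWH proved the asymptotic normality of a minimum
distance estimator under high-level conditions, and Balabdaoui (2017) gave explicit sufficient
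conditions on $F$, which cover log-concave densities. Maiboroda (2009) used the method of moments.
Butucea \& Vandekerkhove (2014, henceforth BV) introduced a contrast in the Fourier domain. Their
main result (Theorem 3 of arXiv:1111.2247) is a $\sqrt n$ central limit theorem with a sandwich
covariance. It holds when $\theta$ lies in a known compact subset of $\Theta$ and $F$ has a Sobolev
density, with a cut-off chosen according to the smoothness. On the side of optimality, the closest
works are Maiboroda \& Sugakova (2010), who found the smallest asymptotic variances within a class of
estimating equations, and Sugakova (2011), who studied adaptive estimators built from estimated
optimal equations.

These results do not say what happens when the centres are close or when $p$ is near $0$ or $1/2$,
and Balabdaoui (2017) warns against the normal approximation for poorly separated components. Such
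regimes are understood for parametric kernels. The minimax Wasserstein rate for two components is
$n^{-1/6}$ when $F$ is known and smooth (Heinrich \& Kahn, 2018), and $n^{-1/8}$ when $F$ is Gaussian
with unknown variance (Wu \& Yang, 2020). Gadat {\it et al.} (2020) give parameter-dependent rates in
a contamination model with known $F$. We know of no such result when $F$ is merely symmetric.

Here we treat every $\theta\in\Theta$ and every symmetric $F$. The difficulty of the problem is
governed by
$$
\rho(\theta)=p(1-p)(1-2p)\min(1,|\alpha-\beta|)^5 .
$$
We improve the theorem of BV in three ways.
\begin{enumerate}[(a)]
\item {\it Rates.} We give matching upper and lower bounds for each of $p$, $\alpha$ and $\beta$,
with constants that depend neither on $\theta$ nor on $n$ (Theorem \ref{rates}). The minimax
Wasserstein rate is $n^{-1/10}$ when $p$ stays away from $1/2$ (Corollary \ref{wass}).
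\item {\it Range.} One estimator, which uses no compact set and no knowledge of $F$, is
asymptotically normal along every sequence with $\sqrt n\rho(\theta_n)\to\infty$ (Theorem
\ref{clt}). This is exactly the range where $\theta$ can be recovered.
\item {\it Constant.} The same estimator is semiparametrically efficient. It attains the local
asymptotic minimax risk at every symmetric $F$ and every point of the closure of $\Theta$ (Theorem
\ref{eff}).
\end{enumerate}
The starting point is a quantitative identifiability theorem valid for all $k$ (Theorem \ref{ident}).
For $k\ge3$ we derive from it rates only, locally in the shape of $\Lambda$ (Theorem \ref{kcomp}).

We borrow the following ideas. Measuring the asymmetry of $G$ convolved with a reflected mixing law
is due to HWH, and working with imaginary parts of Fourier transforms is due to BV. The invariance of
the phase of the characteristic function under symmetric noise is exploited by Delaigle \& Hall
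(2016). Our efficient estimator is a one-step correction in the sense of Le Cam, with the regularized
weighting of a continuum of moments proposed by Carrasco \& Florens (2000).

Section 2 gives the identifiability theorem and defines the estimators. Section 3 states the main
results and Section 4 works out examples. Section 5 contains the auxiliary results and the proofs.

\section{Estimation procedure}

Let $X_1,\dots,X_n$ be independent with law $G=\Lambda*F$, and let $G_n$ be their empirical law. For
a finite measure $\nu$, put $\nu^*(u)=\int e^{iux}d\nu(x)$ and let $\nu^-$ be its reflection about
$0$. We identify a density with its law. The norm of $\HH=L^2((0,\infty),e^{-u}du)$ and operator
norms are written $\|\cdot\|$, the Euclidean norm $|\cdot|$, and adjoints $^\top$.

Let $\cF$ be the set of all probability laws symmetric about $0$, and for $\gamma>0$ let
\begin{equation}\label{class}
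\cF(\gamma)=\Big\{F\in\cF:\ \|F^*\|^2=\iint\frac{dF(x)\,dF(y)}{1+(x-y)^2}\ge\gamma\Big\}.
\end{equation}
Let $\cM_k$ be the set of probability laws with at most $k$ atoms. Unless otherwise stated, $c$ and
$C$ are positive constants that depend only on $k$ and $\gamma$, and $a\asymp b$ means
$cb\le a\le Cb$.

We compare two mixing laws through
$$
\dd(\Lambda,\Lambda')=\sup_{0\le u\le1}\big|\im\big(\Lambda'^*(u)\overline{\Lambda^*(u)}\big)\big| .
$$
By Theorem 1 of HWH, the vanishing of $\dd$ decides identifiability. Its size decides how well the
two laws can be told apart.

\begin{theorem}\label{ident}
For each $k$ there is $\gamma_k>0$ such that the following holds for all $\Lambda,\Lambda'\in\cM_k$.
\begin{enumerate}[i)]
\item If $F\in\cF(\gamma)$ and $G=\Lambda*F$, then
$\|\im(G^*\overline{\Lambda'^*})\|\ge c\,\dd(\Lambda,\Lambda')$.
\item There are smooth positive densities $f_0,f_1\in\cF(\gamma_k)$ such that $g_0=\Lambda*f_0$ and
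$g_1=\Lambda'*f_1$ satisfy $\sup_x|g_1(x)/g_0(x)-1|\le C\,\dd(\Lambda,\Lambda')$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma \ref{expo} of Section 5. Since $F^*$ is real,
$\im(G^*\overline{\Lambda'^*})=-F^*\im(\Lambda'^*\overline{\Lambda^*})$. The last factor is a sum of
at most $2k^2$ exponentials, so i) follows from Lemma \ref{expo}.2.

For ii), let $x_1,\dots,x_m$, $m\le k^2$, be the atoms of $\nu=\Lambda'*\Lambda^-$. Let $w$ be the
density of $Y+\sum_jx_jY_j$, where the variables are independent, $Y$ is standard Cauchy and
$P(Y_j=l)=2^{-|l|}/3$ for $l\in\mathbb Z$. Then $w$ is even,
$$
1/2\le w(x\pm x_j)/w(x)\le2,\qquad\mbox{and}\qquad |w^{(r)}(x+y)|\le C_rw(x)\quad\mbox{for }|y|\le2 .
$$
Put $f_0=\frac12w*(\Lambda'+\Lambda'^-)$ and $f_1=\frac12w*(\Lambda+\Lambda^-)$. Each is even and at
least $3^{-k^2}/(2k)$ times a shifted Cauchy density. By (\ref{class}) both lie in a class
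$\cF(\gamma_k)$. Moreover
$$
g_0=\tfrac12w*(\Lambda*\Lambda'+\nu^-)\ge w/4,\qquad g_1-g_0=\tfrac12w*(\nu-\nu^-).
$$
Lemma \ref{expo}.3 with $\psi=w(x-\cdot)$ gives $|g_1-g_0|\le C\,\dd(\Lambda,\Lambda')\,w$.
\end{proof}

\noindent{\it Discussion.} In ii), the $\chi^2$ divergence between the two $n$-samples is at most
$(1+C^2\dd^2)^n-1$. Their total variation distance is thus at most $1/2$ when $\dd\le c/\sqrt n$.
This gives the following {\it two-point bound}. If $\dd(\Lambda,\Lambda')\le c/\sqrt n$ and $\Psi$ is
a functional with values in a metric space, then under $g_0$ or under $g_1$ any estimator of $\Psi$
errs by at least half the distance from $\Psi(\Lambda)$ to $\Psi(\Lambda')$, with probability at
least $1/4$.

\subsection{Contrast minimization}

Define
$$
S_n(\Lambda')=\big\|\im\big(G_n^*\overline{\Lambda'^*}\big)\big\|^2 .
$$
Given a model $\cM\subset\cM_k$, let $\tilde\Lambda_n\in\cM$ be any measurable choice with
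$S_n(\tilde\Lambda_n)\le\inf_{\cM}S_n+1/n$. The contrast of BV divides by $\Lambda'^*$. Multiplying
by the conjugate keeps the contrast bounded when $\Lambda'^*$ nearly vanishes.

For $k=2$, let $\Lambda_\theta$ be the mixing law with parameter $\theta$ and
$\dd(\theta,\theta')=\dd(\Lambda_\theta,\Lambda_{\theta'})$. We denote by $\tilde\theta_n$ the
estimator obtained with $\cM=\{\Lambda_\theta:\theta\in\Theta\}$. Throughout,
$$
q=1-p,\qquad\eta=1-2p,\qquad\delta=\alpha-\beta,\qquad\omega=\delta/\max(1,|\delta|),
$$
so that $\rho=pq\eta|\omega|^5$. As in BV, we put
$M(\theta,u)=pe^{iu\alpha}+qe^{iu\beta}$. Note that
\begin{equation}\label{modM}
|M(\theta,u)|^2=1-2pq(1-\cos u\delta)\ge\max\{\eta^2,\cos^2(u\delta/2)\}.
\end{equation}

\subsection{One-step correction}

For $x\in\R$ let $Z_\theta(x)\in\HH$ be the function $u\mapsto\im(e^{iux}\overline{M(\theta,u)})$.
It has norm at most $1$, and $Z_\theta(X_1)$ is centred under $(\theta,F)$. With a dot for
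differentiation in $\theta$, put
\begin{equation}\label{J}
J(\theta,u)=\im(\dot M\overline M)
=\big(\sin u\delta,\ pu(p+q\cos u\delta),\ qu(q+p\cos u\delta)\big)^\top .
\end{equation}
Define the operators $D:\R^3\to\HH$ and $\Gamma:\HH\to\HH$ by $Dh=F^*J(\theta,\cdot)^\top h$ and
$\Gamma=E[Z_\theta(X_1)\otimes Z_\theta(X_1)]$. For $\tau>0$ let
\begin{equation}\label{L}
\cI_\tau=D^\top(\Gamma+\tau)^{-1}D,\qquad L_\tau=\cI_\tau^{-1}D^\top(\Gamma+\tau)^{-1}.
\end{equation}
The matrix $\cI_\tau$ is invertible, because the components of $J$ are linearly independent analytic
functions and $F^*\ne0$ near $0$. Its inverse decreases as $\tau\downarrow0$, and we set
$$
\Sigma(\theta,F)=\lim_{\tau\downarrow0}\cI_\tau^{-1}.
$$

Let $\hat L$ be given by (\ref{L}) with $\theta$ replaced by $\tilde\theta_n$, with $F^*$ replaced by
the truncation $\hat F^*$ of $\re(G_n^*/M(\tilde\theta_n,\cdot))$ to $[-1,1]$, and with
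$$
\hat\Gamma=\frac1n\sum_{i=1}^nZ_{\tilde\theta_n}(X_i)\otimes Z_{\tilde\theta_n}(X_i),\qquad
\hat\tau=\frac1{\log(3+\sqrt n\rho(\tilde\theta_n))}.
$$
The correction is $\hat v=\hat L\big(n^{-1}\sum_iZ_{\tilde\theta_n}(X_i)\big)$. When the centres are
close, we apply it to the first three odd cumulants of $\Lambda_\theta$,
$$
\kappa(\theta)=(\kappa_1,\kappa_3,\kappa_5)
=\big(p\alpha+q\beta,\ pq\eta\delta^3,\ pq\eta(1-12pq)\delta^5\big).
$$
By Lemma \ref{cum} these are global coordinates on $\Theta$. Our final estimator is
\begin{equation}\label{onestep}
\hat\theta_n=\begin{cases}
\kappa^{-1}\big(\kappa(\tilde\theta_n)+\dot\kappa(\tilde\theta_n)\hat v\big)
&\mbox{if }|\tilde\alpha_n-\tilde\beta_n|\le1,\\
\tilde\theta_n+\hat v&\mbox{otherwise,}
\end{cases}
\end{equation}
with $\hat\theta_n=\tilde\theta_n$ if this does not define a point of $\Theta$.

\section{Main results}

The uniform statements use one assumption.

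\medskip
\noindent{\bf Assumption A} The law $F$ belongs to $\cF(\gamma)$.
\medskip

Every symmetric law satisfies it for some $\gamma>0$, and the estimators do not use $\gamma$. Its
only role is to prevent $F$ from spreading out as $n$ grows.

\begin{proposition}\label{pilot}
Let $k\ge1$ and $\Lambda\in\cM\subset\cM_k$. Under Assumption A, for all $n\ge1$ and $t\ge1$,
$$
P\big(\dd(\Lambda,\tilde\Lambda_n)>C\sqrt{t/n}\big)\le e^{-t}.
$$
\end{proposition}

Up to a constant, $\tilde\Lambda_n$ therefore errs only towards mixing laws which, by the two-point
bound, no method can exclude. For $k=2$ this can be made explicit. For $\varepsilon>0$ define
$$
r_1(\theta,\varepsilon)=\frac{\varepsilon}{|\omega|^5},\qquad
r_2(\theta,\varepsilon)=\Big(|1-3p|+\omega^2+\frac{\varepsilon}{|\omega|^5}\Big)
\frac{\varepsilon}{p\eta\omega^4},\qquad
r_3(\theta,\varepsilon)=\frac{\varepsilon}{\eta\omega^4}.
$$
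The index $j=1,2,3$ refers to the coordinates $p,\alpha,\beta$ of $\theta$.

\begin{theorem}\label{rates}
Let $\theta\in\Theta$ and $n\ge1$.
\begin{enumerate}[i)]
\item Under Assumption A, if $1\le t\le c\,n\rho(\theta)^2$, then with probability at least
$1-e^{-t}$,
$$
|\tilde\theta_{n,j}-\theta_j|\le C\,r_j(\theta,\sqrt{t/n}),\qquad j=1,2,3 .
$$
\item Let $\gamma\le\gamma_2$ and $\varepsilon_n=\min(n^{-1/2},\rho(\theta))$. Let $\Theta_n(\theta)$
be the set of $\theta'\in\Theta$ with $|\theta'_l-\theta_l|\le r_l(\theta,\varepsilon_n)$ for
$l=1,2,3$. For each $j$ and each estimator $\check\theta_n$,
$$
\sup_{\theta'\in\Theta_n(\theta)}\ \sup_{F\in\cF(\gamma)}
P_{\theta',F}\big(|\check\theta_{n,j}-\theta'_j|\ge c\,r_j(\theta,\varepsilon_n)\big)\ge1/4 .
$$
\end{enumerate}
\end{theorem}

We have $r_1(\theta,\rho)\asymp p\eta$ and $r_2(\theta,\rho)\asymp|\omega|$. So if
$\sqrt n\rho(\theta_n)$ stays bounded, no estimator has error $o_P(p\eta)$ for $p$, or
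$o_P(|\omega|)$ for $\alpha$, uniformly over the sets in ii). If $\sqrt n\rho(\theta_n)\to\infty$,
then $\tilde\theta_n$ has both properties. The lower bounds are minimax in $F$, and a particular $F$
may allow faster rates.

\begin{corollary}\label{wass}
Let $0<P<1/2$, $\gamma\le\gamma_2$ and
$\Theta_P=\{\theta\in\Theta:p\le P,\ |\alpha|\le1,\ |\beta|\le1\}$. For the Wasserstein distance
$W_1$, with constants that also depend on $P$,
$$
\inf_{\check\Lambda_n}\ \sup_{\theta\in\Theta_P,\,F\in\cF(\gamma)}
E\,W_1(\check\Lambda_n,\Lambda_\theta)\asymp n^{-1/10}.
$$
\end{corollary}

We turn to the central limit theorem. The normalizing matrix is
$$
R(\theta)=\diag(\omega^5,\ p\eta\omega^4,\ q\eta\omega^4).
$$

\begin{theorem}\label{clt}
Let the sample have parameters $(\theta_n,F_n)\in\Theta\times\cF(\gamma)$ with
$N_n=\sqrt n\rho(\theta_n)\to\infty$. Put $\tau_n=1/\log(3+N_n)$ and
$V_n=RL_{\tau_n}\Gamma L_{\tau_n}^\top R$, evaluated at $(\theta_n,F_n)$. Then $V_n$ is bounded, and
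the Prokhorov distance between $N(0,V_n)$ and the law of
$$
\sqrt n\,R(\theta_n)(\hat\theta_n-\theta_n)
$$
tends to $0$. Moreover
$R(\tilde\theta_n)\hat L\hat\Gamma\hat L^\top R(\tilde\theta_n)-V_n\to0$ in probability. For every
fixed $\theta\in\Theta$ and every $F\in\cF$,
$$
\sqrt n(\hat\theta_n-\theta)\stackrel d\to N(0,\Sigma(\theta,F)).
$$
\end{theorem}

To state efficiency on $\bar\Theta=[0,1/2]\times\R^2$, we pass to the coordinates $\kappa$. By Lemma
\ref{cum}, $T=R\dot\kappa^{-1}$ and $J_\kappa=(\dot\kappa^{-1})^\top J$ extend continuously to
$\bar\Theta$, and the components of $J_\kappa$ remain linearly independent. Let $D_\kappa$,
$\cI_{\tau,\kappa}$ and $\Sigma_\kappa$ be defined like $D$, $\cI_\tau$ and $\Sigma$, with $J_\kappa$
in place of $J$. Put
$$
V(\theta,F)=T(\theta)\Sigma_\kappa(\theta,F)T(\theta)^\top,\qquad(\theta,F)\in\bar\Theta\times\cF .
$$
For $\theta\in\Theta$ this equals $R\Sigma R$. These matrices are allowed to be singular.

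\begin{theorem}\label{eff}
\begin{enumerate}[i)]
\item If $\theta\in\Theta$ and $F$ has a positive density with finite Fisher information for
location, then $\Sigma(\theta,F)$ is the inverse of the efficient information matrix for $\theta$.
\item Let $(\theta_0,F_0)$ be any point of $\bar\Theta\times\cF$. Let $\ell\ge0$ be a bounded,
continuous, nondecreasing function of a norm on $\R^3$, and let $a_n\to\infty$ with
$a_n=o(\sqrt n)$. For a neighbourhood $U$ of $(\theta_0,F_0)$, with the weak topology on $\cF$, put
$$
\mathcal R_n(\check\theta_n,U)=\sup\Big\{E_{\theta,F}\,
\ell\big(\sqrt nR(\theta)(\check\theta_n-\theta)\big):\
(\theta,F)\in U,\ \sqrt n\rho(\theta)\ge a_n\Big\}.
$$
Then, with $Y\sim N(0,V(\theta_0,F_0))$,
$$
\inf_U\limsup_{n\to\infty}\mathcal R_n(\hat\theta_n,U)
=\inf_U\liminf_{n\to\infty}\inf_{\check\theta_n}\mathcal R_n(\check\theta_n,U)=E\,\ell(Y).
$$
If $F_0$ has a density, the same holds with total variation neighbourhoods of $F_0$.
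\end{enumerate}
\end{theorem}

Finally, the exponent $5$ in $\rho$ is the value of $4k-3$ at $k=2$. Let
$\vartheta=(\lambda_2,\dots,\lambda_k,\mu_1,\dots,\mu_k)$ and $\lambda_1=1-\sum_{j\ge2}\lambda_j$.
For a known scale $\sigma>0$, let $\Lambda_{\vartheta,\sigma}$ give mass $\lambda_j$ to
$\sigma\mu_j$.

\begin{theorem}\label{kcomp}
For each $k\ge2$ there is a nonzero polynomial $P_k$ with the following property. If $\vartheta_0$
has positive weights and $P_k(\vartheta_0)\ne0$, there is a closed ball $U$ centred at $\vartheta_0$
such that, for $\gamma\le\gamma_k$, $0<\sigma\le1$ and $n\ge1$,
$$
\inf_{\check\vartheta_n}\ \sup_{\vartheta\in U,\,F\in\cF(\gamma)}
E_{\Lambda_{\vartheta,\sigma}*F}|\check\vartheta_n-\vartheta|
\asymp\min\Big(1,\frac1{\sqrt n\,\sigma^{4k-3}}\Big).
$$
The constants depend only on $\vartheta_0$ and $\gamma$.
\end{theorem}

\section{Examples}

Table \ref{tab} lists the rates of Theorem \ref{rates} in four regimes. In the last two rows the
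separation may tend to infinity at any speed. The second row shows that, when the centres merge, the
lighter one is easier to locate at $p=1/3$ than at any other fixed weight.

\begin{table}[h!]
\begin{center}\small
\begin{tabular}{llccc}
Regime & Condition & $p$ & $\alpha$ & $\beta$\\
\hline
$\delta\to0$, fixed $p\ne1/3$ & $|\delta|\gg n^{-1/10}$ & $n^{-1/2}|\delta|^{-5}$ &
$n^{-1/2}\delta^{-4}$ & $n^{-1/2}\delta^{-4}$\\
$\delta\to0$, $p=1/3$ & $|\delta|\gg n^{-1/10}$ & $n^{-1/2}|\delta|^{-5}$ &
$n^{-1/2}\delta^{-2}+n^{-1}|\delta|^{-9}$ & $n^{-1/2}\delta^{-4}$\\
$p\to0$, $|\delta|\ge1$ & $p\gg n^{-1/2}$ & $n^{-1/2}$ & $n^{-1/2}p^{-1}$ & $n^{-1/2}$\\
$p\to1/2$, $|\delta|\ge1$ & $\eta\gg n^{-1/2}$ & $n^{-1/2}$ & $n^{-1/2}\eta^{-1}$ &
$n^{-1/2}\eta^{-1}$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab} Local minimax rates.}
\end{table}

\noindent{\it Merging Gaussian components.} Take $\alpha_0=\beta_0=0$ and $F_0=N(0,1)$. Then $M=1$
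and $J_\kappa=(u,-u^3/6,u^5/120)^\top$. The constraint in (\ref{dual}) below says that the odd part
of $\xi$ is $h_1H_1+h_2H_3/6+h_3H_5/120$, where $H_j$ is the monic Hermite polynomial of degree $j$.
Hence $\Sigma_\kappa=\diag(1,6,120)$, and (\ref{T}) gives
$$
V(\theta_0,F_0)=30\,vv^\top,\qquad v=(-3,\ 1-3p_0,\ 2-3p_0)^\top .
$$
The local asymptotic minimax variance of $\sqrt n\,\delta^5(\hat p_n-p)$ is thus $270$, whatever the
value of $p_0$.

\section{Auxiliary results and Proofs}

Let $\mathcal E_m$ be the set of locally uniform limits of sums $\sum_{j=1}^mc_je^{ix_ju}$ with
$c_j\in\mathbb C$ and $x_j\in\R$, and put $[P]=\sup_{[0,1]}|P|$. The Tur\'an--Nazarov inequality
(Nazarov, 1994) states that, for such a sum $P$, a bounded interval $I$ and a set $S\subset I$ of
Lebesgue measure $|S|>0$,
\begin{equation}\label{TN}
\sup_I|P|\le(A|I|/|S|)^{m-1}\sup_S|P|,
\end{equation}
where $A$ is an absolute constant. It extends to $\mathcal E_m$ by passing to the limit.

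\begin{lemma}\label{expo}
Let $P\in\mathcal E_m$, $\Lambda,\Lambda'\in\cM_k$, $\nu=\Lambda'*\Lambda^-$ and
$\dd=\dd(\Lambda,\Lambda')$.
\begin{enumerate}
\item For $a>0$ and $u\in\R$, $|P(u)|\le C(m,a)(1+|u|)^{m-1}\sup_{[0,a]}|P|$.
\item For $F\in\cF(\gamma)$, $\|F^*P\|\ge c(m,\gamma)[P]$.
\item For smooth $\psi$,
$|\int\psi\,d(\nu-\nu^-)|\le C\,\dd\max_{0\le r\le2k^2+1}\sup_y|\psi^{(r)}(y)|$, where $y$ ranges
over the points within distance $2$ of an atom of $\nu+\nu^-$.
\item If the supports of $\Lambda$ and $\Lambda'$ have diameter at most $b$, their cumulants of odd
order $r$ satisfy $\min(1,|\kappa_r(\Lambda')-\kappa_r(\Lambda)|)\le C(k,b,r)\,\dd$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply (\ref{TN}) with $S=[0,a]$.

2. Choose $b\ge1$ with $e^{-b}\le\gamma/4$. Since $|F^*|\le1$, the set
$\{u\in[0,b]:F^*(u)^2\ge\gamma/4\}$ has measure at least $\gamma/2$. By (\ref{TN}), the set
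$\{u\in[0,b]:|P(u)|<a[P]\}$ has measure at most $\gamma/4$ for some $a=a(m,\gamma)>0$. Thus
$\|F^*P\|^2\ge e^{-b}(\gamma/4)^2a^2[P]^2$.

3. Write $\psi=\sum_{j\in\mathbb Z}\psi\chi(\cdot-j)$, for a smooth partition of unity with $\chi$
supported in $(-1,1)$. At most $4k^2$ terms contribute to the integral. The Fourier transform of each
of them is at most $C(1+|u|)^{-2k^2-1}$ times the stated maximum. By part 1,
$(\nu-\nu^-)^*=2i\im(\Lambda'^*\overline{\Lambda^*})$ has modulus at most $C(1+|u|)^{2k^2-1}\dd$.
Fourier inversion gives the claim.

4. If $\nu$ is not supported in $[-2b-1,2b+1]$, it is supported in $[1,\infty)$ or in $(-\infty,-1]$.
Part 3 with $\psi=\tanh$ then gives $\dd\ge c$. Otherwise the moments of $\nu$ up to order $r$ are
bounded, and the odd ones are $O(\dd)$ by part 3. Now
$\kappa_r(\Lambda')-\kappa_r(\Lambda)=\kappa_r(\nu)$ is a polynomial in these moments, and each of
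its monomials contains an odd moment.
\end{proof}

For $\theta\in\Theta$, let $\phi(\theta,u)$ be the continuous argument of $M(\theta,u)$ with
$\phi(\theta,0)=0$. Then
\begin{equation}\label{phase}
J=|M|^2\dot\phi,\qquad
\phi=\kappa_1u-\frac{\kappa_3u^3}6+\frac{\kappa_5u^5}{120}+O(u^7),\qquad
\partial_u^2\phi=-\kappa_3\frac{\sin u\delta}{\delta|M|^4}.
\end{equation}
The last formula is the imaginary part of
$\partial_u^2\log M=-pq\delta^2e^{iu\delta}/(q+pe^{iu\delta})^2$.

\begin{lemma}\label{cum}
\begin{enumerate}
\item The map $\kappa$ is a diffeomorphism from $\Theta$ onto $\{\kappa_3\ne0\}\subset\R^3$. With
$m=\max(1,|\delta|)$ and $B(t)=1-25t+80t^2-60t^3$, the matrix $T=R\dot\kappa^{-1}$ is
\begin{equation}\label{T}
T=\frac12\diag(m^{-5},m^{-4},m^{-4})
\begin{pmatrix}
0&5(1-12pq)\delta^2&-3\\
2p\eta\delta^4&-B(p)\delta^2&1-3p\\
2q\eta\delta^4&B(q)\delta^2&3q-1
\end{pmatrix}.
\end{equation}
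\item Let $e_1=u$, $e_3=2u(1-\cos u\delta)/\delta^2$ and
$e_5=60\{u\delta(2+\cos u\delta)-3\sin u\delta\}/\delta^5$, with $e_j=u^j$ when $\delta=0$. Then
\begin{equation}\label{Jk}
J_\kappa=\Big(e_1-pq\delta^2e_3,\ \ -\frac{e_3}6-\frac{(1-12pq)\delta^2}{72}e_5,\ \
\frac{e_5}{120}\Big)^\top .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $s=pq$, $v=s\delta^2$ and $z=\eta\delta$. Since $\delta^2=z^2+4v$, the map
$(p,\delta)\mapsto(v,z)$ is a bijection onto $(0,\infty)\times(\R\setminus\{0\})$. We have
$\kappa_3=vz$ and $\kappa_5/\kappa_3=\kappa_3^2/v^2-8v$. For fixed $\kappa_3\ne0$, the last
expression decreases from $+\infty$ to $-\infty$ as $v$ runs over $(0,\infty)$. Since
$\kappa_1=\beta+p\delta$, the map $\kappa$ is a bijection.

Set $x=dp/(s\eta)$ and $y=d\delta/\delta$. Differentiation gives
$$
\frac{d\kappa_3}{\kappa_3}=(1-6s)x+3y,\qquad
\frac{d\kappa_5}{\kappa_3\delta^2}=(1-30s+120s^2)x+5(1-12s)y .
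$$
The determinant of this system is identically $2$. Hence $\kappa$ is a diffeomorphism and
\begin{equation}\label{xy}
x=\frac{5(1-12s)\delta^2d\kappa_3-3\,d\kappa_5}{2\kappa_3\delta^2},\qquad
y=\frac{-(1-30s+120s^2)\delta^2d\kappa_3+(1-6s)\,d\kappa_5}{2\kappa_3\delta^2}.
\end{equation}
Substituting in $dp=s\eta x$, $d\alpha=d\kappa_1+q\delta(y-p\eta x)$ and
$d\beta=d\kappa_1-p\delta(y+q\eta x)$ gives (\ref{T}).

2. By (\ref{J}), the components of $J_\kappa$ lie in the span of $e_1,e_3,e_5$. Since
$e_3=u^3-\delta^2u^5/12+O(u^7)$ and $e_5=u^5+O(u^7)$, an element of this span is determined by its
Taylor polynomial of degree $5$. By (\ref{phase}),
$J_\kappa=|M|^2(u,-u^3/6,u^5/120)^\top+O(u^7)$. Comparing coefficients with the help of (\ref{modM})
gives (\ref{Jk}).
\end{proof}

We call a coordinate system $\zeta$ {\it admissible} at $\theta\in\Theta$ in the following two
overlapping cases, for near and for separated centres:
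\begin{itemize}
\item[(N)] $|\delta|\le2$ and $\zeta=\kappa$;
\item[(S)] $|\delta|\ge1/2$ and $\zeta$ is the linear map
$\zeta(\theta')=(p',\ p(\alpha'+\beta'),\ \eta\beta')$.
\end{itemize}
Unprimed quantities refer to $\theta$ and primed ones to $\theta'$. Put $T_\zeta=R\dot\zeta^{-1}$ and
$J_\zeta=(\dot\zeta^{-1})^\top J$. In the next two lemmas all constants are absolute.

\begin{lemma}\label{local}
There is $c_0>0$ such that, if $\zeta$ is admissible at $\theta$ and $|h|\le c_0\rho$, a unique
$\theta'\in\Theta$ satisfies $\zeta(\theta')=\zeta(\theta)+h$, and the following hold.
\begin{enumerate}
\item The quantities $\theta'-\theta$, $\rho'/\rho-1$ and $T_\zeta(\theta')-T_\zeta(\theta)$ are
$O(|h|/\rho)$. Also $\|T_\zeta(\theta)\|\le C$ and
$R(\theta)(\theta'-\theta)=T_\zeta(\theta)h+O(|h|^2/\rho)$.
\item For $0<\varepsilon\le c_0\rho$ and $j=1,2,3$,
$\max_{|h|\le\varepsilon}|\theta_j'-\theta_j|\asymp r_j(\theta,\varepsilon)$.
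\item For $u\ge0$, $|J_\zeta(\theta',u)|\le C(1+u)^5$ and
$|J_\zeta(\theta',u)-J_\zeta(\theta,u)|\le C(1+u)^6|h|/\rho$.
\item The function $Q(u)=\im(M(\theta',u)\overline{M(\theta,u)})$ satisfies
$|Q(u)-J_\zeta(\theta,u)^\top h|\le C(1+u)^{13}|h|^2/\rho$ for $u\ge0$. In particular
$\dd(\theta,\theta')\le C|h|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q\in\mathcal E_8$ and, by (\ref{J}), $J_\zeta^\top h\in\mathcal E_6$. By Lemma \ref{expo}.1
it is enough to prove part 4 for $0\le u\le1/4$.

{\it Case (N).} Since $\rho\le|\kappa_3|$, the path $\theta_t=\kappa^{-1}(\kappa(\theta)+th/|h|)$,
$0\le t\le|h|$, is well defined if $c_0<1$. As $\rho\le\min(|\kappa_3|,|\kappa_3|\delta^2)$ on
$\Theta$, formula (\ref{xy}) shows that the logarithmic derivatives of $p_t$, $q_t$, $\eta_t$ and
$|\delta_t|$ are $O(1/\rho(\theta_t))$. So $t\mapsto\rho(\theta_t)$ is $C$-Lipschitz, and
$\rho(\theta_t)\ge\rho/2$ if $c_0$ is small. These four quantities therefore change by factors
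$1+O(|h|/\rho)$ along the path, and so do $\rho$ and the entries of $R$. In particular
$|\delta_t|\le4$. In this region $T$ is bounded and Lipschitz in $(p,\delta)$. The diagonal entries
of $R$ have modulus at least $\rho$. Part 1 follows by integrating
\begin{equation}\label{vel}
\frac{d\theta_t}{dt}=R(\theta_t)^{-1}T(\theta_t)\frac h{|h|}.
\end{equation}

The upper bounds of part 2 for $p$ and $\beta$ follow from (\ref{vel}). The second row of
$T(\theta_t)$ has norm at most $C(|1-3p_t|+\omega^2)\le C(|1-3p|+r_1+\omega^2)$, which gives the
upper bound for $\alpha$. For the lower bounds take $h=\pm(0,0,\varepsilon)$. Then $p_t$ and
$\beta_t$ move monotonically, at speeds of order $|\omega|^{-5}$ and $(\eta\omega^4)^{-1}$. Choose
the sign so that $p_t$ moves away from $1/3$. Then $|1-3p_t|\ge|1-3p|+ct|\omega|^{-5}$, and
$\alpha_t$ moves monotonically by at least $c(|1-3p|+r_1)\varepsilon/(p\eta\omega^4)$. Since
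$\omega^2\le1$, this is of order $r_2$ unless $|1-3p|+r_1$ is below a small absolute constant. In
that case take $h=(0,\varepsilon,0)$. As $B(1/3)=-2/3$, we have $B(p_t)\le-1/2$ along the path, and
$\alpha_t$ moves by at least $c\,\omega^2\varepsilon/(p\eta\omega^4)$. The larger of the two
displacements is of order $r_2$.

Part 3 follows from (\ref{Jk}), because $e_j=u^jw_j(u\delta)$ with $w_j$ bounded and Lipschitz on
$\R$. For $0\le u\le1/4$, (\ref{modM}) gives $|M(\theta_t,u)|\ge\cos(1/2)$. By (\ref{phase}) and
parts 1 and 3,
$$
\phi(\theta',u)-\phi(\theta,u)
=\int_0^{|h|}\frac{J_\kappa(\theta_t,u)^\top h}{|M(\theta_t,u)|^2|h|}\,dt
=\frac{J_\kappa(\theta,u)^\top h}{|M(\theta,u)|^2}+O(|h|^2/\rho).
$$
Since $Q(u)$ is $|M(\theta,u)||M(\theta',u)|$ times the sine of this difference, part 4 follows.

{\it Case (S).} Here $|\omega|\ge1/2$ and $\rho\asymp p\eta$. Put $a=\alpha'-\alpha$ and
$b=\beta'-\beta$. Then
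$$
p'-p=h_1,\qquad a=h_2/p-h_3/\eta,\qquad b=h_3/\eta .
$$
So $\theta'\in\Theta$ for small $c_0$, and $p,q,\eta,\omega$ change by factors $1+O(|h|/\rho)$. Parts
1 and 2 follow, because $1/p+1/\eta\asymp1/(p\eta)$. Part 3 follows from
$$
J_\zeta(\theta',u)=\big(\sin u\delta',\ (p'/p)u(p'+q'\cos u\delta'),\ (\eta'/\eta)u\big)^\top .
$$
For every $\theta'\in\Theta$ we have
\begin{equation}\label{Q}
Q(u)=pp'\sin ua+qq'\sin ub+p'q\sin u(\delta+a)-pq'\sin u(\delta-b).
\end{equation}
Using $p'q-pq'=h_1$ and $qq'-pp'=(\eta+\eta')/2$, we rewrite this as
$$
h_1\sin u(\delta+a)
+2p\sin\tfrac{u(a+b)}2\Big[p'\cos\tfrac{u(a-b)}2+q'\cos u\big(\delta+\tfrac{a-b}2\big)\Big]
+\tfrac{\eta+\eta'}2\sin ub .
$$
For $0\le u\le1$, the $j$-th term is $h_j\{J_{\zeta,j}(\theta,u)+O(|h|/\rho)\}$. This proves part 4.
\end{proof}

The next lemma replaces the compactness of the parameter set.

\begin{lemma}\label{global}
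If $\zeta$ is admissible at $\theta$, then for all $\theta'\in\Theta$,
$$
\dd(\theta,\theta')\ge c\min\big(\rho(\theta),|\zeta(\theta')-\zeta(\theta)|\big).
$$
Moreover $[J_\zeta(\theta,\cdot)^\top h]\ge c|h|$ for all $h\in\R^3$.
\end{lemma}

\begin{proof}
The second claim follows from the first and Lemma \ref{local}.4 by letting $h\to0$ along a ray. Write
$\dd=\dd(\theta,\theta')$.

{\it Case (N).} If $|\delta'|\le16\pi$, use Lemma \ref{expo}.4. Otherwise some $u\in[1/8,1/4]$ is a
multiple of $2\pi/|\delta'|$. For $j=1,2$ we then have $M(\theta',ju)=e^{iju\beta'}$ and
$|M(\theta,ju)|\ge\cos(1/2)$. Hence $|\sin(\phi(\theta,ju)-ju\beta')|\le C\dd$. The inequality
$|\sin(x-2y)|\le|\sin x|+2|\sin y|$ eliminates $\beta'$:
$$
|\sin(\phi(\theta,2u)-2\phi(\theta,u))|\le C\dd .
$$
On the other hand,
$\phi(\theta,2u)-2\phi(\theta,u)=\int_0^u\int_0^u\partial_u^2\phi(\theta,x+y)\,dx\,dy$. By
(\ref{phase}), its modulus lies between $|\kappa_3|u^3/2$ and $2|\kappa_3|u^3\le1$. Thus
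$\dd\ge c|\kappa_3|\ge c\rho$.

{\it Case (S).} We may assume $\dd\le c_1\rho$, with $c_1$ as small as needed. Divide the four
centres $\alpha,\beta,\alpha',\beta'$ by $2|\delta|\ge1$. This does not increase $\dd$, changes
$\rho$ by a bounded factor, and brings us to case (N). That case and parts 1 and 2 of Lemma
\ref{local} give, in the original scale,
$$
|p'-p|\le C\dd,\qquad|a|\le|\delta|/4,\qquad|b|\le|\delta|/4,
$$
where $a=\alpha'-\alpha$ and $b=\beta'-\beta$.

The frequencies in (\ref{Q}) now form three groups, around $0$ and $\pm\delta$. Let $\chi$ be a
Schwartz function with $\chi^*=1$ on $[-1/4,1/4]$ and $\chi^*=0$ outside $[-1/2,1/2]$. The integral
$\int Q(u+t/\delta)e^{-ijt}\chi(t)\,dt$ retains exactly the group around $j\delta$. By Lemma
\ref{expo}.1 it is $O(\dd)$ for $0\le u\le1$. Taking $j=0$ and $j=1$ gives
$$
|pp'\sin ua+qq'\sin ub|\le C\dd,\qquad|p'qe^{iua}-pq'e^{-iub}|\le C\dd,\qquad0\le u\le1 .
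$$
Multiplying the second expression by $e^{-iua}$ and taking imaginary parts, we get
$p|\sin u(a+b)|\le C\dd$. Since $\sup_{0\le u\le1}|\sin ux|\ge\min(1,|x|)/2$ and $\dd\le c_1p$, this
yields $p|a+b|\le C\dd$. The first inequality and $qq'-pp'\ge\eta/2$ then give
$\eta|\sin ub|\le C\dd$. As $\dd\le c_1\eta$, we obtain $\eta|b|\le C\dd$. Altogether
$|\zeta(\theta')-\zeta(\theta)|\le C\dd$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pilot}]
Let $Y_n=\|G_n^*-G^*\|$. We have $EY_n\le n^{-1/2}$, and changing one observation changes $Y_n$ by at
most $2/n$. By the bounded differences inequality, $Y_n\le(1+\sqrt{2t})/\sqrt n$ with probability at
least $1-e^{-t}$. Since $\im(G^*\overline{\Lambda^*})=0$, we have $S_n(\Lambda)\le Y_n^2$. Theorem
\ref{ident} i) gives
$c\,\dd(\Lambda,\tilde\Lambda_n)\le S_n(\tilde\Lambda_n)^{1/2}+Y_n\le2Y_n+n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
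Take $\zeta$ admissible at $\theta$. Multiplying $\varepsilon$ by a constant changes
$r_j(\theta,\varepsilon)$ by a bounded factor.

i) By Proposition \ref{pilot} and Lemma \ref{global},
$|\zeta(\tilde\theta_n)-\zeta(\theta)|\le C\sqrt{t/n}\le c_0\rho$ with probability at least
$1-e^{-t}$. Apply Lemma \ref{local}.2.

ii) Use parts 2 and 4 of Lemma \ref{local} with $\varepsilon=c_1\varepsilon_n$ and $c_1$ small. They
give $\theta'\in\Theta_n(\theta)$ with $|\theta'_j-\theta_j|\ge c\,r_j(\theta,\varepsilon_n)$ and
$\dd(\theta,\theta')\le Cc_1/\sqrt n$. Apply the two-point bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wass}]
Let $\theta,\theta'\in\Theta_P$ with $\rho\ge\rho'$, and let
$\varepsilon=|\kappa(\theta')-\kappa(\theta)|$. This is bounded, so
$\varepsilon\le C\dd(\theta,\theta')$ by Lemma \ref{expo}.4. If $\varepsilon\le c_0\rho$, then
$\varepsilon\le|\omega|^5$, and Lemma \ref{local}.2 gives
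$$
W_1(\Lambda_\theta,\Lambda_{\theta'})\le p|\alpha'-\alpha|+q|\beta'-\beta|+|p'-p||\delta'|
\le C\varepsilon/\omega^4\le C\varepsilon^{1/5}.
$$
Otherwise, note that $\Lambda_\theta$ is at distance
$2pq|\delta|\le C\rho^{1/5}\le C\varepsilon^{1/5}$ from the point mass at its mean. The same holds
for $\theta'$, and the means differ by at most $\varepsilon$. So $W_1\le C\dd^{1/5}$ in both cases.
The upper bound follows from Proposition \ref{pilot} with
$\cM=\{\Lambda_\theta:\theta\in\Theta_P\}$.

For the lower bound take $\theta=(P/2,n^{-1/10}/2,0)$, so that $\rho\asymp n^{-1/2}$. Lemma
\ref{local} with $\varepsilon=c_1\rho$ and $c_1$ small gives $\theta'\in\Theta_P$ with
$\dd(\theta,\theta')\le Cc_1/\sqrt n$ and $|\beta'-\beta|\ge cn^{-1/10}$. Every coupling of
$\Lambda_\theta$ and $\Lambda_{\theta'}$ gives mass at least $1-2P$ to $(\beta,\beta')$. Hence
$W_1\ge(1-2P)|\beta'-\beta|$, and the two-point bound applies.
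\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
We drop the index $n$ from $\theta_n,F_n,N_n,\tau_n$ and from the estimators. Put $L=L_\tau$ and
$\bar Z(\theta')=n^{-1}\sum_iZ_{\theta'}(X_i)$. We shall prove
\begin{equation}\label{lin}
\sqrt nR(\theta)(\hat\theta-\theta)=\sqrt nR(\theta)L\bar Z(\theta)+o_P(1).
\end{equation}
For admissible $\zeta$ let $\tilde h=\zeta(\tilde\theta)-\zeta(\theta)$. Proposition \ref{pilot} and
Lemmas \ref{local} and \ref{global} give
$$
\tilde h=O_P(n^{-1/2}),\qquad\tilde\theta-\theta=O_P(1/N),\qquad\hat\tau-\tau=O_P(1/N).
$$
With probability tending to one, the first line of (\ref{onestep}) is therefore used only if (N)
holds, and the second only if (S) holds. It suffices to prove (\ref{lin}) for each line, along the
indices for which the corresponding $\zeta$ is admissible.

Let $D_\zeta$, $\cI_{\tau,\zeta}$, $L_\zeta$ and their estimates be defined with $J_\zeta$ in place
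of $J$. Then $L_\zeta=\dot\zeta(\theta)L$ and $\hat L_\zeta=\dot\zeta(\tilde\theta)\hat L$. Both
lines of (\ref{onestep}) read
$\zeta(\hat\theta)=\zeta(\tilde\theta)+\hat L_\zeta\bar Z(\tilde\theta)$.

\smallskip\noindent{\bf Step 1.} By Lemmas \ref{expo}.2, \ref{local}.3 and \ref{global},
$\|D_\zeta h\|\asymp|h|$. Since $\|\Gamma\|\le1$ and $\tau\le1$, we obtain
\begin{equation}\label{bounds}
\|\cI_{\tau,\zeta}^{-1}\|\le C,\qquad\|L_\zeta\|\le C/\tau,\qquad L_\zeta D_\zeta=\mathrm{Id},\qquad
L_\zeta\Gamma L_\zeta^\top\le L_\zeta(\Gamma+\tau)L_\zeta^\top=\cI_{\tau,\zeta}^{-1}.
\end{equation}

\noindent{\bf Step 2.} We bound $\hat L_\zeta-L_\zeta$. Write $M=M(\theta,\cdot)$ and
$\tilde M=M(\tilde\theta,\cdot)$. We have $|\tilde M-M|\le C(1+u)|\tilde\theta-\theta|$, and
$E\|(1+u)^r(G_n^*-G^*)\|^2\le C_r/n$ for each $r$. The empirical mean of the operators
$Z_\theta(X_i)\otimes Z_\theta(X_i)$ is within $O_P(n^{-1/2})$ of $\Gamma$ in Hilbert--Schmidt norm.
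As $N\le\sqrt n$, it follows that $\|\hat\Gamma-\Gamma\|=O_P(1/N)$. Next,
$$
|\hat F^*-F^*|\le\min\Big(2,\frac{|G_n^*-G^*|+|\tilde M-M|}{|\tilde M|}\Big).
$$
For $t\le1/2$, the set $\{|\tilde M|\le t\}$ lies in $\{|\cos(u\tilde\delta/2)|\le t\}$. Whatever the
value of $\tilde\delta$, it meets each interval $[0,x]$ in Lebesgue measure at most $Ctx$. Its
measure for $(1+u)^{10}e^{-u}du$ is thus at most $Ct$, and
$$
\|(1+u)^5(\hat F^*-F^*)\|^2\le Ct+t^{-2}O_P(N^{-2}).
$$
Take $t=N^{-2/3}$. With Lemma \ref{local}.3 this gives $\|\hat D_\zeta-D_\zeta\|=O_P(N^{-1/3})$. The
identity $A_1^{-1}-A_2^{-1}=A_1^{-1}(A_2-A_1)A_2^{-1}$ shows that $\cI_{\tau,\zeta}$ and its inverse
are estimated with error $O_P(\tau^{-2}N^{-1/3})$. Hence
\begin{equation}\label{Lhat}
\|\hat L_\zeta-L_\zeta\|=O_P(\tau^{-3}N^{-1/3})=o_P(\tau).
\end{equation}

\noindent{\bf Step 3.} We have
$$
\bar Z(\tilde\theta)=\bar Z(\theta)+\im\big((G_n^*-G^*)\overline{(\tilde M-M)}\big)
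-F^*\im(\tilde M\overline M)=\bar Z(\theta)-D_\zeta\tilde h+\Delta_n,
$$
where $\|\Delta_n\|=O_P(n^{-1/2}/N)$ by Lemma \ref{local}.4. Using (\ref{bounds}) and (\ref{Lhat}),
\begin{align*}
\tilde h+\hat L_\zeta\bar Z(\tilde\theta)
&=L_\zeta\bar Z(\theta)+(\hat L_\zeta-L_\zeta)(\bar Z(\theta)-D_\zeta\tilde h)+\hat L_\zeta\Delta_n\\
&=L_\zeta\bar Z(\theta)+o_P(n^{-1/2}).
\end{align*}
By (\ref{bounds}) this vector is $O_P(n^{-1/2})=o_P(\rho)$. So the update lies in $\Theta$ with
probability tending to one. Lemma \ref{local}.1 now gives (\ref{lin}), since $T_\zeta L_\zeta=RL$.

\smallskip\noindent{\bf Step 4.} The vectors $RLZ_\theta(X_i)$ are independent, centred and bounded
by $C/\tau=O(\log n)$. Their covariance $V_n$ is bounded by (\ref{bounds}). Lindeberg's theorem,
along subsequences on which $V_n$ converges, gives the normal approximation. The plug-in estimator of
$V_n$ equals
$T_\zeta(\tilde\theta)\hat L_\zeta\hat\Gamma\hat L_\zeta^\top T_\zeta(\tilde\theta)^\top$. It is
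consistent by Steps 1 and 2 and Lemma \ref{local}.1.

Finally let $(\theta,F)$ be fixed. Since $LD=\mathrm{Id}$, the Gauss--Markov inequality gives
$L(\Gamma+t)L^\top\ge\cI_t^{-1}$ for all $t>0$. Letting $t\downarrow0$, we get
$\Sigma\le L\Gamma L^\top\le\cI_{\tau_n}^{-1}$. The right side tends to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eff}]
We work in the coordinates $\kappa$.

\smallskip\noindent{\bf Step 1: upper bound.} Let $(\theta_n,F_n)\to(\theta_0,F_0)$ along a
subsequence, with $\sqrt n\rho(\theta_n)\ge a_n$. Then $\|F_n^*\|\to\|F_0^*\|>0$, so Theorem
\ref{clt} applies. By (\ref{bounds}), $V_n\le T\cI_{\tau,\kappa}^{-1}T^\top$ at $(\theta_n,F_n)$, for
each fixed $\tau>0$ and large $n$. By (\ref{Jk}) and dominated convergence, $D_\kappa$ and $\Gamma$
are continuous on $\bar\Theta\times\cF$ in Hilbert--Schmidt norm. Letting $n\to\infty$ and then
$\tau\downarrow0$, we see that every limit point of $V_n$ is at most $V(\theta_0,F_0)$. By Anderson's
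lemma, the upper limit of the risk along the sequence is at most $E\ell(Y)$. Since the topology is
metrizable, $\inf_U\limsup_n\mathcal R_n(\hat\theta_n,U)\le E\ell(Y)$.

\smallskip\noindent{\bf Step 2: a dual formula.} For $(\theta,F)\in\bar\Theta\times\cF$ and
$h\in\R^3$, let
$$
I(\theta,F;h)=\sup_{\tau>0}h^\top\cI_{\tau,\kappa}h
=\sup_{a\in\HH}\big\{2\langle a,D_\kappa h\rangle-E\langle a,Z_\theta(X_1)\rangle^2\big\}.
$$
With $\min\emptyset=\infty$, we claim that
\begin{equation}\label{dual}
I(\theta,F;h)=\min\Big\{\int\xi^2dG:\ \xi\in L^2(G),\
\im\big((\xi G)^*\overline M\big)=F^*J_\kappa^\top h\ \mbox{ on }\R\Big\}.
\end{equation}
Both sides of the constraint are continuous and odd in $u$, so it says that
$E[\xi(X_1)Z_\theta(X_1)]=D_\kappa h$. If $\xi$ satisfies it, the Cauchy--Schwarz inequality gives
$I\le\int\xi^2dG$. Conversely, if $I<\infty$, then
$\langle a,Z_\theta\rangle\mapsto\langle a,D_\kappa h\rangle$ is a well defined linear form of norm
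$\sqrt I$ on a subspace of $L^2(G)$. Its Riesz representative in the closure of this subspace attains
the minimum, and it is centred.

We also have, for $b\in\R^3$,
\begin{equation}\label{leg}
b^\top\Sigma_\kappa(\theta,F)b=\sup_h\{2b^\top h-I(\theta,F;h)\}.
\end{equation}
Indeed, $b^\top\cI_{\tau,\kappa}^{-1}b$ is the maximum of $2b^\top h-h^\top\cI_{\tau,\kappa}h$. For
$\tau\le1$ the maximizers stay in a fixed compact set. These continuous functions decrease as
$\tau\downarrow0$, so their maxima converge to the maximum of their limit.

\smallskip\noindent{\bf Step 3: regular points.} Let $\theta\in\Theta$, and let $F$ have a positive
density $f$ with finite Fisher information. Let $g=\Lambda_\theta*f$, and let
$\mathsf s=\nabla_\kappa\log g$ be the score. The nuisance tangent space $\mathcal T$ is the closure
in $L^2(G)$ of the functions $\Lambda_\theta*(af)/g$, where $a$ is bounded and even and $\int af=0$.
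We show that the centred solutions of the constraint in (\ref{dual}) are exactly the elements of
$h^\top\mathsf s+\mathcal T$.

These functions are solutions, as one sees by taking Fourier transforms. Conversely, let $\xi$ be a
centred solution for $h=0$. Since $p<q$, a geometric series gives a convolution inverse of
$\Lambda_\theta$ with finite total variation. So $\xi g=\Lambda_\theta*\varphi$ for some
$\varphi\in L^1(\R)$ with $\int\varphi=0$. The constraint says that $\varphi^*$ is real, so $\varphi$
is even. With $x'=\alpha+\beta-x$ we get, as in equation (12) of HWH,
$$
(\xi g)(x)=p\varphi(x-\alpha)+q\varphi(x-\beta),\qquad
(\xi g)(x')=q\varphi(x-\alpha)+p\varphi(x-\beta).
$$
Solving this system gives $(\Lambda_\theta*|\varphi|)(x)\le\eta^{-1}(|\xi g|(x)+|\xi g|(x'))$. Since
$p/q\le g(x')/g(x)\le q/p$, the function $(\Lambda_\theta*|\varphi|)/g$ belongs to $L^2(G)$. Let
$a_j=(\varphi/f)\mathbf 1\{|\varphi|\le jf\}$. By dominated convergence, $\int a_jf\to0$ and
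$\Lambda_\theta*(a_jf)/g\to\xi$ in $L^2(G)$. Hence $\xi\in\mathcal T$.

So $I(\theta,F;h)$ is the squared distance from $h^\top\mathsf s$ to $\mathcal T$. This is the
quadratic form of the efficient information, and (\ref{leg}) proves i).

Now let $a$ be a vector of three bounded even functions with $\int af=0$. Consider the submodel with
cumulants $\kappa(\theta)+t$ and density $f(1+t^\top a)$, for small $t\in\R^3$. The joint law of an
observation and its component label is differentiable in quadratic mean at $t=0$, because $f$ has
finite Fisher information and translation is continuous in $L^2(\R)$. This property passes to the
marginal law, whose score is the conditional expectation of the joint score (Le Cam \& Yang, 1988).
The score is thus $\mathsf s+\Lambda_\theta*(af)/g$. By the choice of $a$, its covariance can be made
arbitrarily close to $\Sigma_\kappa^{-1}$.

The H\'ajek--Le Cam theorem (van der Vaart, 1998, Theorem 8.11) states that the local asymptotic
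minimax risk in such a submodel is at least the Gaussian risk with the Cram\'er--Rao covariance. For
any open $U\ni(\theta,F)$, the points with $t=O(n^{-1/2})$ eventually lie in $U$ and satisfy
$\sqrt n\rho\ge a_n$. We may freeze $R$ at $\theta$, since $\sup_x|\ell(Ax)-\ell(x)|\to0$ as
$A\to\mathrm{Id}$. Therefore
\begin{equation}\label{lam}
\liminf_n\inf_{\check\theta_n}\mathcal R_n(\check\theta_n,U)\ge\int\ell\,dN(0,V(\theta,F)).
\end{equation}

\smallskip\noindent{\bf Step 4: arbitrary points.} We approximate $(\theta_0,F_0)$ by regular points
without increasing the information in the limit. Let $K$ be the convolution of the Fej\'er and Cauchy
densities, so that $K^*(u)=(1-|u|)_+e^{-|u|}$ and $K(x)\asymp(1+x^2)^{-1}$. Put
$K_\epsilon=\epsilon^{-1}K(\cdot/\epsilon)$. Given an open $U\ni(\theta_0,F_0)$, fix $\epsilon$ so
small that $f=K_\epsilon*F_0$ satisfies $(\theta_0,f)\in U$. If $F_0$ has a density, this is also
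possible for total variation neighbourhoods. Constants may now depend on $\epsilon$ and $\theta_0$.

The density $f$ is positive and even, $f^*$ vanishes outside $[-1/\epsilon,1/\epsilon]$, and
$f(x-y)\le C(1+y^2)f(x)$. Translation by $y$ therefore has norm at most $C(1+|y|)$ on $L^2(dx/f)$.
Fix a smooth even cut-off $\chi$ with compact support, equal to $1$ on $[-1/\epsilon,1/\epsilon]$.
Let $\psi$ be smooth with $\psi(-u)=\overline{\psi(u)}$. The inverse Fourier transform of $\chi\psi$
is real and bounded by $C\|\psi\|_{C^4}(1+y^4)^{-1}$, the norm being taken on the support of $\chi$.
Hence:
\begin{itemize}
\item[($*$)] on functions with spectrum in $[-1/\epsilon,1/\epsilon]$, multiplication of the Fourier
transform by $\psi$ has norm at most $C\|\psi\|_{C^4}$ in $L^2(dx/f)$.
\end{itemize}
The same kernel bound with $\psi=-iu$ gives $|df/dx|\le Cf$. So $f$ has finite Fisher information and
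$g=\Lambda_{\theta_0}*f\asymp f$. Moreover, if $\theta^{(j)}\to\theta_0$, then
$g_j=\Lambda_{\theta^{(j)}}*f$ satisfies $g_j/g\to1$ uniformly.

We construct $\theta^{(j)}\in\Theta$ tending to $\theta_0$ such that, for each $h$, some sequence
$h^{(j)}\to h$ satisfies
\begin{equation}\label{recov}
\limsup_jI(\theta^{(j)},f;h^{(j)})\le I(\theta_0,F_0;h).
\end{equation}
Write $M_j,J_j$ for $M,J_\kappa$ at $\theta^{(j)}$, and $M_0,J_0$ at $\theta_0$. Assume that the
right side of (\ref{recov}) is finite, and let $\xi$ attain the minimum in (\ref{dual}). Put
$\mu=K_\epsilon*(\xi G_0)$, where $G_0=\Lambda_{\theta_0}*F_0$. Then
$\im(\mu^*\overline{M_0})=f^*J_0^\top h$, and $\int\mu^2/g\le I(\theta_0,F_0;h)$ by the
Cauchy--Schwarz inequality. There are two cases.

Suppose first that $M_0$ has no real zero. Take any $\theta^{(j)}\in\Theta$ tending to $\theta_0$,
put $h^{(j)}=h$, and define the real function $\mu_j$ by
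$$
\mu_j^*=\mu^*\,\overline{M_0}/\overline{M_j}+if^*(J_j-J_0)^\top h/\overline{M_j}.
$$
Then $\im(\mu_j^*\overline{M_j})=f^*J_j^\top h$. By (\ref{Jk}), the multipliers
$\overline{M_0}/\overline{M_j}-1$ and $i(J_j-J_0)^\top h/\overline{M_j}$ tend to $0$ in $C^4$ on
compact sets. By ($*$), $\mu_j\to\mu$ in $L^2(dx/f)$. Using $\mu_j/g_j$ in (\ref{dual}) gives
(\ref{recov}).

Otherwise $p_0=1/2$ and $\alpha_0\ne\beta_0$, by (\ref{modM}). After a translation we may assume
$\beta_0=-\alpha_0$. Then $M_0$ is real and $g$ is even, so we may replace $\mu$ by its odd part.
Take $\theta^{(j)}=(p_j,\alpha_0,\beta_0)$ with $p_j\uparrow1/2$. Since $\mu^*$ is purely imaginary
and $\re M_j=M_0$, we have $\im(\mu^*\overline{M_j})=f^*J_0^\top h$. By (\ref{Jk}),
$J_j=A_j(e_1,e_3,e_5)^\top$, where the functions $e_l$ do not depend on $j$ and the matrices $A_j$
tend to an invertible $A_0$. So $J_0^\top h=J_j^\top h^{(j)}$ for some $h^{(j)}\to h$. Using
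$\mu/g_j$ in (\ref{dual}) gives (\ref{recov}).

By (\ref{leg}) and (\ref{recov}), every limit point of the bounded sequence $V(\theta^{(j)},f)$ is at
least $V(\theta_0,F_0)$. For large $j$, the point $(\theta^{(j)},f)$ is regular and lies in $U$. Then
(\ref{lam}) and Anderson's lemma give
$\liminf_n\inf_{\check\theta_n}\mathcal R_n(\check\theta_n,U)\ge E\ell(Y)$. Together with Step 1 this
proves ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{kcomp}]
Let $\mathcal K(\vartheta)=(\kappa_1,\kappa_3,\dots,\kappa_{4k-3})$ be the first $2k-1$ odd cumulants
of $\Lambda_{\vartheta,1}$. Let $P_k$ be the Jacobian determinant of this polynomial map.

To see that $P_k\not\equiv0$, use the variables $\mu_1$, $x_j=\mu_j-\mu_1$ and $w_j=\lambda_j/t$ for
$j\ge2$, with $t>0$ small. We have $\partial\kappa_1/\partial\mu_1=1$. For $r\ge3$, the cumulant
$\kappa_r$ does not depend on $\mu_1$, and $\kappa_r/t=\sum_{j\ge2}w_jx_j^r+O(t)$ as a polynomial.
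Take $w_j>0$ and distinct $x_j>0$. If the Jacobian matrix of these $2k-2$ sums were singular, a
nonzero polynomial $x^3P(x^2)$ with $\deg P\le2k-3$ would vanish to second order at each $x_j$. Then
$P$ would have $2k-2$ zeros, counted with multiplicity, which is impossible.

Let $P_k(\vartheta_0)\ne0$. Choose $U$ so that the weights are positive and $\mathcal K$ is a
bi-Lipschitz diffeomorphism on $U$. The cumulant of order $r$ scales as $\sigma^r$. Hence Lemma
\ref{expo}.4 gives
$$
\sigma^{4k-3}|\vartheta'-\vartheta|\le
C\,\dd(\Lambda_{\vartheta,\sigma},\Lambda_{\vartheta',\sigma}),\qquad\vartheta,\vartheta'\in U .
$$
The upper bound follows from Proposition \ref{pilot} and the boundedness of $U$.

For small $t>0$, define $\vartheta'\in U$ by
$\mathcal K(\vartheta')=\mathcal K(\vartheta_0)+(0,\dots,0,t)$. Then
$|\vartheta'-\vartheta_0|\asymp t$. On some interval $[0,a]$, the argument of
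$\Lambda_{\vartheta,1}^*(u)$ is smooth in $(\vartheta,u)$. The difference of the arguments at
$\vartheta'$ and $\vartheta_0$ has vanishing derivatives of all orders less than $4k-3$ at $u=0$, and
its derivative of order $4k-3$ is $O(t)$ on $[0,a]$. It is therefore $O(tu^{4k-3})$. After rescaling,
Lemma \ref{expo}.1 gives
$\dd(\Lambda_{\vartheta_0,\sigma},\Lambda_{\vartheta',\sigma})\le Ct\sigma^{4k-3}$. Take
$t=c\min(1,n^{-1/2}\sigma^{3-4k})$ and apply the two-point bound.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ba} Balabdaoui, F. (2017). Revisiting the Hodges--Lehmann estimator in a location mixture
model: Is asymptotic normality good enough? {\it Electron. J. Statist.} {\bf 11}, 4563--4595.
\bibitem{BMV} Bordes, L., Mottelet, S. and Vandekerkhove, P. (2006). Semiparametric estimation of a
two-component mixture model. {\it Ann. Statist.} {\bf 34}, 1204--1232.
\bibitem{BV} Butucea, C. and Vandekerkhove, P. (2014). Semiparametric mixtures of symmetric
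distributions. {\it Scand. J. Statist.} {\bf 41}, 227--239. arXiv:1111.2247.
\bibitem{CF} Carrasco, M. and Florens, J.-P. (2000). Generalization of GMM to a continuum of moment
conditions. {\it Econometric Theory} {\bf 16}, 797--834.
\bibitem{DH} Delaigle, A. and Hall, P. (2016). Methodology for non-parametric deconvolution when the
error distribution is unknown. {\it J. R. Stat. Soc. Ser. B} {\bf 78}, 231--252.
\bibitem{Ga} Gadat, S., Kahn, J., Marteau, C. and Maugis-Rabusseau, C. (2020). Parameter recovery in
two-component contamination mixtures: the $L^2$ strategy. {\it Ann. Inst. H. Poincar\'e Probab.
Statist.} {\bf 56}. arXiv:1604.00306.
\bibitem{HK} Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for
finite mixture estimation. {\it Ann. Statist.} {\bf 46}, 2844--2870.
\bibitem{HWH} Hunter, D. R., Wang, S. and Hettmansperger, T. P. (2007). Inference for mixtures of
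symmetric distributions. {\it Ann. Statist.} {\bf 35}, 224--251.
\bibitem{LY} Le Cam, L. and Yang, G. L. (1988). On the preservation of local asymptotic normality
under information loss. {\it Ann. Statist.} {\bf 16}, 483--520.
\bibitem{Ma} Maiboroda, R. (2009). Estimation of mean positions and concentrations from observations
of a two-component mixture of symmetric distributions. {\it Theory Probab. Math. Statist.} {\bf 78},
147--156.
\bibitem{MS} Maiboroda, R. and Sugakova, O. (2010). Estimate for Euclidean parameters of a mixture of
two symmetric distributions. {\it Ukra\"\i n. Mat. Zh.} {\bf 62}, 945--953.
\bibitem{Na} Nazarov, F. L. (1994). Local estimates for exponential polynomials and their
applications to inequalities of the uncertainty principle type. {\it St. Petersburg Math. J.}
{\bf 5}, 663--717.
\bibitem{Su} Sugakova, O. (2011). Adaptive estimators for parameters of a mixture of two symmetric
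distributions. {\it Theory Probab. Math. Statist.} {\bf 82}, 149--159.
\bibitem{vdV} van der Vaart, A. W. (1998). {\it Asymptotic Statistics}. Cambridge University Press.
\bibitem{WY} Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method
of moments. {\it Ann. Statist.} {\bf 48}, 1981--2007.
\end{thebibliography}

\end{document}
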